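\documentclass[10pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\var}{\operatorname{var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{The exact strong mixing rate for the Central Limit Theorem\\ for the information function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ibragimov refined the theorem of Shannon-McMillan-Breiman to a Central Limit Theorem for strongly mixing measures whose conditional probabilities satisfy a regularity condition. We determine exactly for which mixing rates the regularity condition can be dropped. Suppose $\frac1n\log\frac1{a_n}$ is nondecreasing. Then the bound $\alpha(n)\le a_n$ implies the Central Limit Theorem for the information function over every finite alphabet if and only if $\sum_n(\log\frac1{a_n})^{-1/2}<\infty$. A similar criterion holds for arbitrary rates. In particular exponential mixing is not enough, and neither is the rate $e^{-n^2}$. For rates $e^{-o(n^2)}$ a single measure can have every probability law as a limit law along a subsequence. In contrast, for $\beta$-mixing measures we show that summability of the coefficients suffices, and we extend this to countable alphabets. The positive results include the weak and almost sure invariance principles and carry over to recurrence times.
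\end{abstract}

\section{Introduction}

Consider a map $T$ with an ergodic invariant probability measure $\mu$ and a generating partition $\A$ of finite entropy. The information function $I_n(x)$ is minus the logarithm of the measure of the $n$-cylinder around $x$. By the theorem of Shannon-McMillan-Breiman, $I_n/n$ converges almost everywhere to the entropy $h$. The fluctuations of $I_n$ about $nh$ give the second order term in lossless data compression~\cite{KV} and in the growth of recurrence times~\cite{Kon}. We ask how much mixing is needed to make these fluctuations Gaussian.

The first general result is Ibragimov's Central Limit Theorem (CLT) of 1962~\cite{Ibr}. It has two hypotheses. The measure has to be strongly mixing ($\alpha$-mixing) at a polynomial rate. In addition, the logarithm of the conditional probability of a symbol given the $n$ preceding ones has to converge polynomially fast in $L^1$. The second hypothesis is a weak Gibbs property, which reduces $I_n$ to an ergodic sum of a regular observable. Both hypotheses reappear in the almost sure invariance principle of Philipp and Stout~\cite{PS} and in Kontoyiannis' theorems on recurrence times~\cite{Kon}.

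The regularity condition has since been removed at the price of stronger kinds of mixing. Haydn and Vaienti~\cite{HV} did this for $(\psi,f)$-mixing measures. Haydn~\cite{H1} did it for $\beta$-mixing measures and countable partitions, assuming that $I_1$ has a moment of order $w>4$ and that $\beta(n)=\OO(n^{-p})$ with $p>8+\frac{24}{w-4}$. In~\cite{H2} he lowered this to $p>6+\frac{20}{w-4}$ and proved an almost sure invariance principle under somewhat stronger assumptions. These papers do not decide whether regularity is needed under Ibragimov's own mixing condition. Recall that for sums of bounded functions of finitely many symbols the condition $\sum_n\alpha(n)<\infty$ is enough~\cite{Ibr}.

We answer this question for every rate of mixing. There are three results.

\smallskip
\noindent (i) Strong mixing alone does imply the CLT for $I_n$, but only at a rate slightly faster than $e^{-n^2}$. Theorem~\ref{main} gives a necessary and sufficient condition on the rate. The counterexamples satisfy the same bound for the maximal correlation coefficient, so the threshold for $\rho$-mixing is the same.

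\smallskip
\noindent (ii) For rates $e^{-o(n^2)}$ no change of normalisation helps, as every probability law can occur as a limit. Exponential mixing does not even imply any speed of convergence in the theorem of Shannon-McMillan-Breiman (Theorem~\ref{universal}).

\smallskip
\noindent (iii) For $\beta$-mixing measures it suffices that $w>2$ and $p>\frac{w}{w-2}$, and for finite partitions that $\sum_n\beta(n)<\infty$ (Theorem~\ref{beta}). Unlike \cite{H1,H2} we do not estimate the speed of convergence to the normal law.

\smallskip
The exponent $2$ has a simple explanation. There are exponentially many words of length $n$. Strong mixing therefore decouples such a word from the past only across a gap $d$ with $\alpha(d)\le e^{-Cn}$. The gap carries information of order $d$, and this has to be small compared with $\sqrt n$. The main work of the paper is to show that this crude argument loses nothing. For this we construct measures which satisfy many long parity checks. Every check changes $I_n$ by one bit, while all of them together leave almost no correlation between past and future.

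The positive results use martingale approximation, which goes back to Gordin~\cite{Gor}. For strong mixing we verify the condition of Maxwell and Woodroofe~\cite{MW}, and for $\beta$-mixing a condition of the type introduced by Dedecker and Rio~\cite{DR}. The construction uses two ideas from coding theory and complexity theory: linear codes that correct bursts of erasures, and the small correlation of the inner product modulo $2$ with product functions (Lindsey's lemma, see~\cite{CG}). Finite state processes which are strongly mixing and far from $\beta$-mixing were constructed earlier, for a different purpose, by Burton, Denker and Smorodinsky~\cite{BDS}.

Section~2 contains the statements. In Section~3 we estimate the effect of the past on the information function. In Section~4 we construct the parity check measures and bound their mixing coefficients. The three theorems are proved in Sections~5, 6 and~7, and the Appendix treats recurrence times.

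\section{Main results}

The information function depends only on the symbolic process generated by the partition. We therefore let $T$ be the left shift on $\Omega=\A^{\mathbb Z}$, where the alphabet $\A$ is finite or countable, and let $\mu$ be a $T$-invariant probability measure. We denote the coordinates by $X_j$ and put $X_i^j=X_i\cdots X_j$ and $\F_j=\sigma(X_i:i\le j)$. The measure of a word is the measure of its cylinder. Thus
$$
I_n=-\log\mu(X_1^n),\qquad H_n=\E I_n,\qquad h=\lim_{n\to\infty}H_n/n.
$$
We always assume $H_1<\infty$.

\subsection{Mixing}

\begin{definition}
Let $U$ range over $\F_0$ and $V$ over $\sigma(X_j:j\ge n)$. Let $\phi$ and $\psi$ range over the nonconstant square integrable functions measurable with respect to these two $\sigma$-algebras. The mixing coefficients of $\mu$ are
\begin{align*}
\alpha(n)&=\sup_{U,V}|\mu(U\cap V)-\mu(U)\mu(V)|,\\
\rho(n)&=\sup_{\phi,\psi}|\operatorname{corr}(\phi,\psi)|,\\
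\beta(n)&=\E\sup_V|\mu(V|\F_0)-\mu(V)|.
\end{align*}
\end{definition}

\noindent All three are nonincreasing, and $\alpha(n)\le\min(\rho(n),\beta(n))$. If $\alpha(n)\to0$ then $\mu$ is ergodic (see~\cite{Bra}). The property $\beta(n)\to0$ is called uniform strong mixing in~\cite{H1}.

\subsection{Results}

\begin{definition}
We say that $\mu$ has {\em Gaussian fluctuations} if the following hold.\\
(i) The limit $\sigma^2=\lim_n\frac1n\var(I_n)$ exists and is finite (possibly zero).\\
(ii) The polygonal paths through the points $(k/n,(I_k-kh)/\sqrt n)$, $0\le k\le n$, converge in distribution in $C[0,1]$ to $\sigma W$, where $W$ is standard Brownian motion. In particular $(I_n-nh)/\sqrt n$ converges to the normal law $N(0,\sigma^2)$.\\
(iii) The process can be defined together with $W$ on a probability space so that $I_n-nh=\sigma W(n)+o(\sqrt{n\log\log n})$ almost surely. In particular the law of the iterated logarithm holds.
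\end{definition}

\noindent A {\em rate} is any sequence of numbers $a_n\in(0,1)$. To a rate we associate
$$
\lambda_n=\max_{1\le d\le n}\frac1d\log\frac1{a_d}.
$$
If $\frac1n\log\frac1{a_n}$ is nondecreasing then $n\lambda_n=\log\frac1{a_n}$.

\begin{theorem}\label{main}
Let $(a_n)$ be a rate and consider the series
\begin{equation}\label{series}
\sum_{n=1}^\infty\frac1{\sqrt{n\lambda_n}}.
\end{equation}
{\bf (I)} If the series converges, then every invariant measure over a finite alphabet which satisfies $\alpha(n)\le a_n$ for all large $n$ has Gaussian fluctuations.\\
{\bf (II)} If the series diverges, then there is an ergodic invariant measure over an alphabet of $512$ letters such that $\alpha(n)\le\rho(n)\le a_n$ for all $n\ge10$ and
\begin{equation}\label{spread}
\lim_{n\to\infty}\ \sup_{b\in\mathbb R}\ \mu\left(|I_n-b|\le K\sqrt n\right)=0\qquad\mbox{for every }K>0.
\end{equation}
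\end{theorem}

\noindent In case (II) we thus have $\frac1n\var(I_n)\to\infty$, and the CLT fails for every centring and along every subsequence. For slightly slower rates it also fails for every normalisation.

\begin{theorem}\label{universal}
Assume $\liminf_n\lambda_n/n=0$, which holds for instance if $\log\frac1{a_n}=o(n^2)$.\\
{\bf (I)} There are an ergodic invariant measure over $512$ letters with $\rho(n)\le a_n$ for $n\ge10$, integers $n_k\to\infty$, and numbers $b_k$ and $c_k$ with $c_k/\sqrt{n_k}\to\infty$, such that every probability law on $\mathbb R$ is the limit in distribution of a subsequence of $(I_{n_k}-b_k)/c_k$.\\
{\bf (II)} If $a_n=\exp(-Cn^\gamma)$ with $C>0$ and $1\le\gamma<2$, and if a sequence $\varepsilon_n\to0$ is given, then one can arrange that $c_k\ge\varepsilon_{n_k}n_k^{1/\gamma}$.
\end{theorem}

\noindent For $\beta$-mixing measures the situation is quite different. Let $Q(u)=\inf\{t:\mu(1+I_1>t)\le u\}$ be the quantile function of $1+I_1$, and put $\beta(0)=1$.

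\begin{theorem}\label{beta}
Let $\A$ be finite or countable. If
\begin{equation}\label{dmr}
\sum_{n=0}^\infty\int_0^{\beta(n)}Q(u)^2\,du<\infty,
\end{equation}
then $\mu$ has Gaussian fluctuations.
\end{theorem}

\noindent For a finite alphabet, (\ref{dmr}) says that $\sum_n\beta(n)<\infty$. By H\"older's inequality it also holds if $\E I_1^w<\infty$ for some $w>2$ and $\beta(n)=\OO(n^{-p})$ with $p>\frac w{w-2}$. It has the form of the condition which Doukhan, Massart and Rio~\cite{DMR} found for ordinary partial sums.

Let $R_n=\min\{k\ge1:X_{1-k}^{n-k}=X_1^n\}$ be the recurrence time as defined in~\cite{Kon}.

\begin{corollary}\label{recurrence}
Under the assumptions of Theorem~\ref{main}(I) or Theorem~\ref{beta} one has $\log R_n=I_n+o(\sqrt n)$ almost surely. Hence $\log R_n$ satisfies the CLT and both invariance principles. For the measure constructed in Theorem~\ref{main}(II), the relation (\ref{spread}) also holds with $\log R_n$ in place of $I_n$.
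\end{corollary}

\subsection{Examples}

{\bf (I) Rates near the threshold:} For $a_n=\exp(-n^2\log^\theta(n+1))$ with $\theta\ge0$, the series (\ref{series}) converges exactly when $\theta>2$.

\medskip
\noindent{\bf (II) Exponential mixing:} Take $\gamma=1$ in Theorem~\ref{universal} and consider limit laws that are uniform on long intervals. For every sequence $\varepsilon_n\to0$ we obtain a measure with $\rho(n)\le e^{-n}$ for $n\ge10$ and
$$
\limsup_{n\to\infty}\mu\left(|I_n/n-h|>\varepsilon_n\right)=1.
$$

\noindent{\bf (III) Renewal processes:} The power $1$ for finite alphabets in Theorem~\ref{beta} cannot be lowered. Let $0<s<1$, and consider the stationary binary process in which the distances $L_i$ between successive ones are independent with law $p_j=cj^{-2-s}$. Coupling of renewal processes~\cite{Lin} gives $\beta(n)=\OO(n^{-p})$ for every $p<s$. Up to boundary terms which are bounded in probability, $I_n-nh$ is the sum of $-\log p_{L_i}-hL_i$ over the renewal intervals inside $[1,n]$. These variables are centred and have a tail asymptotic to a multiple of $t^{-1-s}$. Hence $(I_n-nh)/n^{1/(1+s)}$ has a stable limit of index $1+s$.

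\section{The information function and the past}

\subsection{Some basic properties}

We shall often use the following coding inequality (see~\cite{Bar}). Let $Z$ be a discrete random variable with conditional law $p$ given a $\sigma$-algebra $\mathcal G$. Let $\nu$ be a $\mathcal G$-measurable subprobability, and put $Y=\log(\nu(Z)/p(Z))$. Then $\E(e^Y|\mathcal G)\le1$, so $\mathbb P(Y>t)\le e^{-t}$, and
\begin{equation}\label{coding}
\E(Y|\mathcal G)\le0,\qquad \E Y^+\le1,\qquad\|Y^+\|_4\le3.
\end{equation}
If $Z$ takes at most $M$ values, the uniform $\nu$ gives $\|\log p(Z)\|_4\le\log M+3$.

Put $f_j=-\log\mu(X_j|\F_{j-1})$. This is a stationary sequence with mean $h$. Define
$$
\tilde I_n=-\log\mu(X_1^n|\F_0)=\sum_{j=1}^nf_j,\qquad J_n=I_n-\tilde I_n,\qquad G_n=\E(\tilde I_n|\F_0).
$$
Then $\E J_n=H_n-nh\ge0$, and (\ref{coding}) applies to $Y=-J_n$. Note that $G_n$ is the entropy of the conditional law of $X_1^n$ given the past. This is why it can be estimated without any regularity of $f_1$.

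\begin{lemma}\label{J}
If $\sum_k2^{-k/2}\E J_{2^k}<\infty$, then $J_n=o(\sqrt n)$ almost surely.
\end{lemma}

\pf Since $e^{J_n-J_{n+1}}=\mu(X_{n+1}|X_1^n)/\mu(X_{n+1}|\F_n)$, the sequence $e^{-J_n}$ is a positive supermartingale and $J_n$ is a submartingale. The first fact shows that $\inf_nJ_n>-\infty$ almost surely. By the second and Doob's inequality,
$$
\mu\Big(\max_{n\le2^k}J_n>\varepsilon2^{k/2}\Big)\le\frac{\E J_{2^k}+1}{\varepsilon2^{k/2}}.
$$
Now apply the Borel-Cantelli lemma.\qed

\begin{lemma}\label{reduction}
Let $\mu$ be ergodic, and assume $J_n=o(\sqrt n)$ almost surely and in $L^2$. Suppose there is a martingale $M_n$ with stationary square integrable increments such that $r_n=\tilde I_n-nh-M_n$ satisfies
$$
\|r_n\|_2=o(\sqrt n),\qquad\max_{k\le n}|r_k|=o(\sqrt n)\mbox{ in probability},\qquad r_n=o(\sqrt{n\log\log n})\mbox{ a.s.}
$$
Then $\mu$ has Gaussian fluctuations with $\sigma^2=\E M_1^2$.
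\end{lemma}

\pf We have $\E M_n^2=n\sigma^2$, and martingales with stationary ergodic square integrable increments satisfy both invariance principles (see~\cite[Section~3]{Cun}). By assumption the difference $I_n-nh-M_n=J_n+r_n$ is negligible in each of the three statements.\qed

\subsection{Strong mixing}

\begin{lemma}\label{alpha.estimate}
Let $2\le q=|\A|<\infty$. There is a constant $C_1$, depending only on $q$, with the following property. If $\alpha(d)\le e^{-\lambda d}$ for some $d\ge1$ and $\lambda>0$, then for all $n$
$$
\|G_n-nh\|_2+\|J_n\|_2\le C_1\left(d+\frac n\lambda\right).
$$
\end{lemma}

\pf Put $L=\lambda d/(3\log q)$. We first show that $\|G_m-mh\|_2+\|J_m\|_2=\OO(d)$ for $m\le\max(d,L)$. For $m\le d$ this follows from $|G_m-mh|\le m\log q$, the bound $J_m\le I_m$, and (\ref{coding}).

Let $d<m\le L$ and $Z=X_d^m$. Denote by $p$ the law of $Z$ and by $p_0$ its conditional law given $\F_0$, and put $\delta=\frac12\sum_z|p_0(z)-p(z)|$. Since $\E|p_0(z)-p(z)|\le2\alpha(d)$ for every word $z$,
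$$
\E\delta\le q^m\alpha(d)\le q^{-2m}.
$$
The event $V=\{p_0(Z)>2p(Z)\}$ has measure at most $2\E\delta$. As $\tilde I_m\ge-\log p_0(Z)$, we have
$$
J_m\le\log2-\log\mu(X_1^{d-1}|Z)+\one_VI_m.
$$
By (\ref{coding}) the middle term has $L^2$ norm $\OO(d)$, and the last has $L^2$ norm at most $(2q^{-2m})^{1/4}(m\log q+3)=\OO(1)$. Thus $\|J_m\|_2=\OO(d)$, and in particular $H_m-mh=\OO(d)$.

The entropies $H_m$ and $G_m$ exceed the entropies of $p$ and $p_0$ respectively by amounts in $[0,d\log q]$. By Fano's inequality the entropies of $p$ and $p_0$ differ by at most $\log2+\delta m\log q$. Since $\|\delta\|_2\le q^{-m}$, we get $\|G_m-H_m\|_2=\OO(d)$. This proves the first step.

For general $n$, cut $[1,n]$ into at most $1+2n/L$ intervals $(k_i,k_i+m_i]$ with $m_i\le\max(d,L)$. Then
$$
G_n-nh=\sum_i\E\left((G_{m_i}-m_ih)\circ T^{k_i}\,\middle|\,\F_0\right),\qquad
J_n=\sum_iJ_{m_i}\circ T^{k_i}+Y,
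$$
where $Y=I_n-\sum_iI_{m_i}\circ T^{k_i}$. By (\ref{coding}) we have $\|Y^+\|_2\le3$ and $\|J_n^-\|_2\le3$. So both norms in the statement are $\OO(d(1+2n/L))=\OO(d+n/\lambda)$.\qed

\subsection{$\beta$-mixing}

\begin{lemma}\label{beta.estimate}
Assume (\ref{dmr}). Then $\sup_n\E J_n<\infty$ and $\|J_n\|_2=o(\sqrt n)$. Moreover $\Gamma=\sup_n|G_n-nh|$ satisfies $\E((1+G_1)\Gamma)<\infty$.
\end{lemma}

\pf We use the maximal coupling theorem of Goldstein and Berbee~\cite{Gol,Ber}. On an extension of the probability space there is a copy $(X'_j)_{j\ge1}$ of $(X_j)_{j\ge1}$, independent of $\F_0$, such that $\tau=\sup\{j\ge1:X_j\ne X'_j\}$ satisfies $\mathbb P(\tau\ge j)=\beta(j)$ for all $j\ge1$. Here $\sup\emptyset=0$. Put
$$
\zeta_j=1-\log\mu(X_j)-\log\mu(X_j'),\qquad U_n=\sum_{j=1}^n\zeta_j\one_{\tau\ge j},\qquad\theta_j=\int_0^{\beta(j)}Q^2\,du.
$$
If $Y$ is distributed as $1+I_1$ and $0\le V\le1$, then $\E(Y^2V)\le\int_0^{\E V}Q^2\,du$. Hence $\E(\zeta_i^2\one_{\tau\ge j})\le4\theta_j$ for all $i,j$. Since $G_1\le\E(I_1|\F_0)$, Jensen's inequality similarly gives $\E((1+G_1)^2\one_{\tau\ge j})\le\theta_j$. By the Cauchy-Schwarz inequality and Kronecker's lemma,
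\begin{equation}\label{U}
\E((1+G_1)U_\infty)\le2\sum_j\theta_j<\infty,\qquad\E U_n^2\le8\sum_{j\le n}j\theta_j=o(n).
\end{equation}

Fix $n$ and abbreviate the two words of length $n$ by $X$ and $X'$. Given $\F_0$, they have the laws $p_0=\mu(\cdot|\F_0)$ and $p=\mu(\cdot)$. The kernel
$$
\kappa(x|y)=\sum_{t=0}^n2^{-t-1}\mu(x_1)\cdots\mu(x_t)\,\one\{x_{t+1}^n=y_{t+1}^n\}
$$
is a subprobability in $x$. The term $t=\min(\tau,n)$ shows that $\kappa(X|X')$ and $\kappa(X'|X)$ are both at least $e^{-1-U_n}$. The subprobabilities $\nu=\sum_yp(y)\kappa(\cdot|y)$ and $\nu_0=\sum_yp_0(y)\kappa(\cdot|y)$ therefore satisfy
$$
-\log\nu(X)\le-\log p(X')+1+U_n,\qquad-\log\nu_0(X')\le-\log p_0(X)+1+U_n.
$$
Conditioning each inequality on $\F_0$ and using (\ref{coding}) gives $|G_n-H_n|\le1+\E(U_n|\F_0)$. Adding the two inequalities gives
$$
J_n\le\log\frac{\nu(X)}{p(X)}+\log\frac{\nu_0(X')}{p(X')}+2+2U_n.
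$$
By (\ref{coding}) we conclude that $H_n-nh=\E J_n\le2+2\E U_\infty$ and $\|J_n\|_2\le2\|U_n\|_2+\OO(1)$. It follows that $\Gamma\le\E(U_\infty|\F_0)+\OO(1)$. All the claims now follow from (\ref{U}).\qed

\section{Parity check measures}

Throughout this section we fix integers $t_k$ and powers of two $s_k$, $k\ge1$, with
\begin{equation}\label{parameters}
t_1\ge4,\qquad t_{k+1}\ge2t_k,\qquad s_1\ge2^{10},\qquad s_{k+1}\ge4s_k.
\end{equation}
We put $t_0=0$ and $m_k=s_kt_k$, so that $m_{k+1}\ge8m_k$. The checks of level $k$ will have length about $4m_k$ and will occur about $s_k$ positions apart. All intervals are intervals of integers.

A letter consists of nine bits
$$
(z,\ \xi,\ e^-,e^0,e^+,\ y^-,y^+,\ w^-,w^+),
$$
where $\xi\in\{-1,1\}$ and the other bits lie in the field $\mathbb F_2$. The sequences $z$ and $\xi$ decide where the checks are. The bits $e$ give every check variables of its own. The bits $y$ enter the checks linearly. They ensure that a sum of checks can be evaluated across a gap only if it reaches far beyond the gap. The bits $w$ enter quadratically, and they make the correlation caused by such a sum very small. We write $\mathbb P_*$ and $\E_*$ for the measure under which all bits are independent and fair.

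\subsection{Markers}

Let $\omega_k$ be the word which consists of $\log_2(4s_k)$ zeros followed by a one. A position $r$ is a {\em right marker of level $k$} if, in the sequence $z$,

\smallskip
\noindent(M1) the word $1\omega_k$ ends at $r$;\\
(M2) the word $\omega_k$ ends nowhere in $(r-s_k,r)$;\\
(M3) for each $i<k$, the word $\omega_i$ ends nowhere in $(r-2^{-i}s_i,r)$.

\smallskip
\noindent This property depends only on $z$ in $(r-2s_k,r]$, and (M1) determines the level. Two right markers of the same level $k$ are at least $s_k$ apart. Two right markers of levels $i<k$ are at least $2^{-i}s_i$ apart, whichever comes first, since $\omega_i$ is a suffix of $\omega_k$.

The event (M1) has probability $1/(16s_k)$. Given (M1), the word $\omega_i$ ends at a prescribed position before $r$ with probability at most $1/(4s_i)$, because its zeros have to lie to the left of the bits fixed by (M1). So (M2) and (M3) each fail with conditional probability at most $\frac14$. The probability $\pi_k$ that a given position is a right marker of level $k$ thus satisfies
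\begin{equation}\label{density}
\frac1{32s_k}\le\pi_k\le\frac1{16s_k}.
\end{equation}

Let $\LL_j$ be the set of all $r>j$ with the following property: for some $k$ with $r-j\le2m_k$, the bits $z_i$, $i\le j$, can be reassigned so that $r$ is a right marker of level $k$. Whether $r\in\LL_j$ depends only on $z_{j+1}^r$. If $r\in\LL_j$ and $j\le i<r$, then $r\in\LL_i$.

\begin{lemma}\label{sparse}
If $u$ is an integer with $t_{k-1}<u\le t_k$, then $\LL_j\cap(j,j+us_k]$ has at most $9u$ elements.
\end{lemma}

\pf Discard the least element. For every remaining element $r$ there is a one in $z_{j+1}^{r-1}$. Hence the word $1\omega_i$ required by (M1) lies in $(j,r]$ and is not affected by a reassignment. It determines a level $i$ of $r$, and the remaining elements obey the same separation rules as markers.

Elements of a level $i<k$ lie in $(j,j+2m_i]$. Their total number is at most $\sum_{i<k}2t_i\le4u$. The levels $k\le i<2k$ contribute at most $\sum_i(4^{k-i}u+1)\le2u+k\le3u$ elements, where we used $k-1\le t_{k-1}<u$. For $i\ge2k$ we have $2^{-i}s_i\ge s_k$, so all these levels together contribute at most $u$ elements. The total is at most $1+8u$.\qed

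\subsection{The linear coefficients}

We define coefficients $v(j,r)\in\mathbb F_2$ for $r\in\LL_j$ by induction on $r-j$. We put $v(j,r)=0$ if $r\notin\LL_j$, and write $v(j,R)=\sum_{r\in R}v(j,r)$.

The {\em depth at $j$} of a finite nonempty set $R\subset\LL_j$ is the largest $b\in[j,\min R)$ such that $v(i,R)=0$ for all $i\in(j,b]$. Among the sets $R\subset\LL_j$ with $\max R=r$, let $R_{j,r}$ be the lexicographically first one of maximal depth at $j$. Define $v(j,r)$ by the requirement
$$
v(j,R_{j,r})=1.
$$
This uses only values $v(i,r')$ with $j\le i<r'\le r$ and $r'-i<r-j$. Hence $v(j,r)$ is well defined, and it is a function of the word $z_{j+1}^r$ alone.

\begin{lemma}\label{linear}
Let $\Delta\ge1$, and let $R\subset\LL_1$ be finite and nonempty with $\min R>\Delta$. If $v(i,R)=0$ for all $i\in[1,\Delta]$, then $\LL_\Delta\cap(\Delta,\max R]$ has more than $\Delta$ elements.
\end{lemma}

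\pf Let $r=\max R$ and $1\le j\le\Delta$. The set $R\subset\LL_j$ has depth at least $\Delta$ at $j$, and therefore so has $R_j=R_{j,r}$. Thus $R_j\subset\LL_\Delta\cap(\Delta,r]$ and $v(i,R_j)=0$ for $j<i\le\Delta$, while $v(j,R_j)=1$.

It follows that the indicator vectors of $R,R_1,\dots,R_\Delta$ are linearly independent over $\mathbb F_2$. Indeed $R$ is nonempty, and on a combination in which $j$ is the largest index present, the linear functional $v(j,\cdot)$ takes the value $1$. These $\Delta+1$ vectors are supported on $\LL_\Delta\cap(\Delta,r]$.\qed

Reversing the direction of time in all these definitions gives {\em left markers}, sets $\LL_j^-\subset(-\infty,j)$ and coefficients $v^-(j,l)$. They satisfy the mirror images of (\ref{density}) and of the two lemmas.

\subsection{The measure}

A {\em frame of level $k$} is a triple $F=(l,p,r)$ in which $l$ is a left marker and $p,r$ are right markers, all of level $k$, such that
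\begin{equation}\label{shape}
2m_k-s_k<p-l\le2m_k,\qquad 2m_k-s_k<r-p\le2m_k.
\end{equation}
The three marker conditions depend on disjoint parts of $z_l^r$. So a triple which satisfies (\ref{shape}) is a frame with probability $\pi_k^3$. Since markers of the same kind and of level $k$ are at least $s_k$ apart, {\em each of the entries $l$, $p$, $r$ determines the frame}. We say that $F$ lies in an interval $\Lambda$, and write $F\subset\Lambda$, if $[l,r]\subset\Lambda$.

A {\em selection rule} is a translation invariant rule which decides from $z_l^r$ and $\xi_l^r$ whether a frame $(l,p,r)$ is selected. Fix any such rule, and call the selected frames {\em checks}. For a check $F=(l,p,r)$ of level $k$ put $m=m_k$ and
\begin{align*}
\Phi_F={}&e^-_l+e^0_p+e^+_r+\sum_{l<j<p}v^-(j,l)\,y^-_j+\sum_{p<j<r}v(j,r)\,y^+_j\\
&+\sum_{u=0}^m\left(w^-_{l+2u}\,w^-_{l+2m+u}+w^+_{r-2m-u}\,w^+_{r-2u}\right).
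\end{align*}
Since $r-l\ge3m$, the sign $\chi_F=(-1)^{\Phi_F}$ depends only on the letters in $[l,r]$. For a finite interval $\Lambda$ let
$$
D_\Lambda=\prod_{F\subset\Lambda}(1+\chi_F),
$$
where the product is over checks. This is a nonnegative function of the letters in $\Lambda$.

Let $b$ be the last position of $\Lambda$, and fix $z$ and $\xi$. At most one check in $\Lambda$ ends at $b$, and the bit $e^+_b$ occurs only in that check. Averaging $D_\Lambda$ over the letter at $b$ therefore gives $D_{\Lambda\setminus\{b\}}$. The same holds at the first position, using $e^-$. So the $D_\Lambda$ are consistent probability densities with respect to $\mathbb P_*$, and they define an invariant measure $\mu$.

The average of $D_\Lambda$ over the bits $e^+$ alone equals $1$, and so does its average over the bits $e^-$. In particular the bits of $z$ and $\xi$ are independent and fair under $\mu$. Almost surely $\chi_F=1$ for all checks. Hence
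\begin{equation}\label{formula}
I_n=(9n-N_n)\log2,
\end{equation}
where $N_n=N_n(z,\xi)$ is the number of checks in $[1,n]$.

\subsection{The mixing rate}

Fix $\Delta,M\ge1$. We split $\Lambda=[-M,\Delta+M]$ into the past $\Lambda^-=[-M,0]$, the gap $[1,\Delta]$ and the future $\Lambda^+=(\Delta,\Delta+M]$.

\begin{lemma}\label{rank}
Let $S$ be a set of checks in $\Lambda$ which contains a check $(l,p,r)$ with $p\le0$ and $r>\Delta$. For $i\in\Lambda^-$ and $j\in\Lambda^+$, let $B_{ij}\in\mathbb F_2$ be the coefficient of $w_i^+w_j^+$ in $\sum_{F\in S}\Phi_F$. Then the matrix $B$ has rank at least $(r-\Delta)/2$.
\end{lemma}

\pf Let $k$ be the level of the given check and $m=m_k$, so that $r\le2m$. Consider the submatrix formed by the rows $i>-2m$ and the columns $j\in(\Delta,r]$ with $j\equiv r\pmod2$. It has at least $(r-\Delta)/2$ columns.

A monomial $w_i^+w_j^+$ of a check of level $k'$ satisfies $m_{k'}\le j-i\le2m_{k'}$. In the submatrix $j-i<4m$, so levels above $k$ do not contribute to it. A check of level $k$ with right end $r'$ has a monomial with larger index $j$ exactly when $j\le r'\le j+2m$ and $r'\equiv j\pmod 2$. The smaller index is then $(r'+j)/2-2m$.

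For a column $j$, let $r(j)$ be the least right end $r'\ge j$ with $r'\equiv j\pmod2$ among the checks of level $k$ in $S$. Then $r(j)\le r\le2m$, and the corresponding check contributes to column $j$ in the row
$$
i(j)=\frac{r(j)+j}2-2m\in(-2m,0].
$$
The other checks of level $k$ contribute to this column only in rows $i>i(j)$. So do the checks of lower levels, since $j-2m_{k'}>j-m\ge i(j)$ for $k'<k$. Hence the first nonzero entry of column $j$ of the submatrix lies in row $i(j)$. As $r(j)$ is nondecreasing, $i(j)$ is strictly increasing. The columns are therefore linearly independent.\qed

We also need Lindsey's lemma. If $B$ is a matrix of rank $\varrho$ over $\mathbb F_2$ and $a,b$ are independent uniform vectors, then for all real functions $\phi,\psi$
\begin{equation}\label{lindsey}
\left|\E\,\phi(a)\psi(b)(-1)^{a^tBb}\right|\le2^{-\varrho/2}\|\phi\|_2\|\psi\|_2.
\end{equation}
Indeed the left side equals $|\E\,\phi(a)\hat\psi(B^ta)|$, where $\hat\psi$ is the Fourier transform. The vector $B^ta$ is uniform on $2^\varrho$ points, so $\E\,\hat\psi(B^ta)^2\le2^{-\varrho}\|\psi\|_2^2$ by Parseval's identity.

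\begin{proposition}\label{mixing}
For every selection rule and every $k\ge1$, the measure $\mu$ satisfies
$$
\rho(n)\le e^{-ns_k/200}\qquad\mbox{for all }n\ge10\mbox{ with }n>18t_{k-1}.
$$
\end{proposition}

\pf Put $\Delta=n-1$. Let $\phi$ and $\psi$ be functions of the letters in $\Lambda^-$ and $\Lambda^+$ respectively, each with mean $0$ and variance $1$ under $\mu$. It is enough to bound $\E(\phi\psi)$ uniformly in $M$. We proceed in three steps.

\medskip
\noindent{\bf (A)} {\it Reduction to the uniform measure.} Let $\mathcal C$ be the set of checks in $\Lambda$ for which $[l,r]$ meets the gap. Then
$$
D_\Lambda=D_{\Lambda^-}D_{\Lambda^+}\prod_{F\in\mathcal C}(1+\chi_F).
$$
The checks in $\mathcal C$ involve neither the bits $e^+$ in $\Lambda^-$ nor the bits $e^-$ in $\Lambda^+$. Let $\bar\phi$ be the average of $\phi D_{\Lambda^-}$ over the former bits, and $\bar\psi$ the average of $\psi D_{\Lambda^+}$ over the latter. The densities themselves have average $1$ over these bits. Hence, by Jensen's inequality, $\bar\phi$ and $\bar\psi$ have norm at most $1$ in $L^2(\mathbb P_*)$. They are independent and have mean zero under $\mathbb P_*$. With $\chi_S=\prod_{F\in S}\chi_F$ we obtain
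\begin{equation}\label{expansion}
\E(\phi\psi)=\E_*\sum_{\emptyset\ne S\subset\mathcal C}\bar\phi\,\bar\psi\,\chi_S.
\end{equation}
From now on we condition on $z$ and $\xi$, which fixes $\mathcal C$ and all the coefficients. We write $\E'$ and $\|\cdot\|'$ for the conditional expectation and $L^2$ norm under $\mathbb P_*$.

\medskip
\noindent{\bf (B)} {\it Averaging over the gap.} Suppose some check in $S$ has $l$, $p$ or $r$ in the gap. The corresponding bit $e$ occurs in no other check, so $\E'(\bar\phi\bar\psi\chi_S)=0$.

Otherwise $S=S^-\cup S^+$, where the gap is contained in $(l,p)$ for the checks in $S^-$ and in $(p,r)$ for those in $S^+$. The set $R$ of right ends of $S^+$ satisfies $R\subset\LL_1\cap(\Delta,\infty)\subset\LL_\Delta$. For $i$ in the gap, the coefficient of $y_i^+$ in $\sum_{F\in S}\Phi_F$ is $v(i,R)$. So the term again vanishes unless $v(i,R)=0$ for all $i\in[1,\Delta]$.

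Let $\nu^+$ be the number of elements of $\LL_\Delta\cap(\Delta,\max R]$, with $\nu^+=0$ if $S^+$ is empty. Define $\nu^-$ symmetrically from $\LL_1^-$ and the left ends of $S^-$, and put $\nu(S)=\max(\nu^-,\nu^+)$. By Lemma~\ref{linear} and its mirror image, only sets with $\nu(S)\ge\Delta+1=n$ contribute to (\ref{expansion}). Since a check is determined by either of its ends, at most $4^\nu$ sets have $\nu(S)=\nu$.

\medskip
\noindent{\bf (C)} {\it The remaining terms.} Let $\nu=\nu(S)\ge n$, and suppose $\nu=\nu^+$. The other case is symmetric and uses $w^-$. The integer $u=\lceil\nu/18\rceil$ satisfies $u>t_{k-1}$, and $9u<\nu$ because $\nu\ge10$. Lemma~\ref{sparse}, applied with the index $k'\ge k$ for which $t_{k'-1}<u\le t_{k'}$, gives
$$
\max R-\Delta>us_{k'}\ge\nu s_k/18.
$$
By Lemma~\ref{rank} the matrix $B$ has rank at least $\nu s_k/36$.

Fix all bits except the vectors $a=w^+|_{\Lambda^-}$ and $b=w^+|_{\Lambda^+}$. Then $\chi_S$ is the product of $(-1)^{a^tBb}$, a sign which depends only on $a$, and a sign which depends only on $b$. We apply (\ref{lindsey}), and then average over the fixed bits using the Cauchy-Schwarz inequality. This gives
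$$
|\E'(\bar\phi\bar\psi\chi_S)|\le2^{-\nu s_k/72}\|\bar\phi\|'\|\bar\psi\|'.
$$
Finally we sum over $S$ and average over $z$ and $\xi$. Since $s_k\ge2^{10}$,
$$
|\E(\phi\psi)|\le\sum_{\nu\ge n}4^\nu2^{-\nu s_k/72}\le2\cdot2^{-ns_k/100}\le e^{-ns_k/200}.
$$
\qed

In particular $\mu$ is ergodic. Suppose that a rate $(a_n)$ is given and that
\begin{equation}\label{rate}
s_k\ge200\,\lambda_{18t_k}\qquad\mbox{for all }k.
\end{equation}
For $n\ge10$ choose $k$ with $18t_{k-1}<n\le18t_k$. The proposition then gives $\rho(n)\le e^{-n\lambda_n}\le a_n$.

\section{Proof of Theorem~\ref{main} (the threshold)}

\subsection{Convergent series}

We use the following martingale approximation theorem. It builds on \cite{MW,PU}. The first estimate is due to Gordin and Peligrad~\cite{GP} and the second to Cuny; both can be found in~\cite[Section~5]{Cun}.

\begin{proposition}\label{MW}
Let $\mu$ be ergodic, let $f\in L^2$ be $\F_0$-measurable with mean zero, and put $S_n=\sum_{j=1}^nf\circ T^j$. If $\sum_k2^{-k/2}\|\E(S_{2^k}|\F_0)\|_2<\infty$, then there is a martingale $M_n$ with stationary square integrable increments such that
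$$
\Big\|\max_{k\le n}|S_k-M_k|\Big\|_2=o(\sqrt n),\qquad S_n-M_n=o(\sqrt{n\log\log n})\mbox{ a.s.}
$$
\end{proposition}

Assume that (\ref{series}) converges and that $\alpha(n)\le a_n$ for large $n$. Then $\lambda_d\to\infty$. For large $d$ the maximum which defines $\lambda_d$ is therefore attained at a large $d'\le d$, and so $\alpha(d')\le e^{-\lambda_dd'}$. In particular $\mu$ is ergodic.

Let $d(n)$ be the least $d$ with $d\lambda_d\ge n$. For large $n$, Lemma~\ref{alpha.estimate} gives
$$
\|G_n-nh\|_2+\|J_n\|_2\le2C_1d(n).
$$
Since $d(n)-1$ is the number of $d$ with $d\lambda_d<n$,
$$
\sum_k\frac{d(2^k)-1}{2^{k/2}}=\sum_d\ \sum_{k:\,2^k>d\lambda_d}2^{-k/2}\le4\sum_d\frac1{\sqrt{d\lambda_d}}<\infty.
$$
As $d(n)$ is nondecreasing, this also shows that $d(n)=o(\sqrt n)$. Hence $J_n=o(\sqrt n)$ in $L^2$, and almost surely by Lemma~\ref{J}. Proposition~\ref{MW} applies to $f=f_0-h$, for which $S_n=\tilde I_n-nh$ and $\E(S_n|\F_0)=G_n-nh$. Part (I) now follows from Lemma~\ref{reduction}.\qed

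\subsection{Divergent series}

{\bf (A)} {\it The parameters.} For $j\ge2$ let $\bar s_j$ be the least power of $4$ which is at least $\max(2^{10},2^j,200\lambda_{2^{j+5}})$. By Cauchy's condensation test, $\sum_j(2^j/\lambda_{2^{j+5}})^{1/2}=\infty$. A divergent series of positive terms remains divergent when its terms are truncated at $1$. Therefore $\sum_j(2^j/\bar s_j)^{1/2}=\infty$.

Let $s_1<s_2<\cdots$ be the distinct values of the nondecreasing sequence $\bar s_j$. Put $t_k=2^j$, where $j$ is the largest index with $\bar s_j=s_k$. Then (\ref{parameters}) and (\ref{rate}) hold, and $t_k\le s_k$. The terms $(2^j/\bar s_j)^{1/2}$ with $\bar s_j=s_k$ add up to at most $4(t_k/s_k)^{1/2}$. Hence
\begin{equation}\label{divergence}
\sum_k\sqrt{t_k/s_k}=\infty.
\end{equation}
We select a frame $(l,p,r)$ of level $k$ if $\xi_{r-m_k}+\cdots+\xi_r>0$. The resulting measure satisfies $\rho(n)\le a_n$ for $n\ge10$. By (\ref{formula}) it remains to prove (\ref{spread}) for $N_n$.

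\medskip
\noindent{\bf (B)} {\it The effect of a small bias.} Let $V_1,\dots,V_n$ be independent, uniform on $[0,1]$ and independent of $z$. For $0\le\theta\le1$ put $\xi_j^\theta=1$ if $V_j\le\frac12(1+\theta/\sqrt n)$, and $\xi_j^\theta=-1$ otherwise. Let $N_n^\theta=N_n(z,\xi^\theta)$, and let $N^\theta_{n,k}$ be the contribution of level $k$. Each $N_{n,k}^\theta$ is nondecreasing in $\theta$.

Fix $k$ and $\theta<\theta'$. Let $P_k(\varepsilon)$ be the probability that a sum $\Sigma$ of $m_k+1$ independent signs with mean $\varepsilon$ is positive. This is a polynomial in $\varepsilon$. By Khintchine's inequality,
$$
P_k'(0)=\E_*(\Sigma\one_{\Sigma>0})=\tfrac12\E_*|\Sigma|\ge\tfrac14\sqrt{m_k}.
$$
The interval $[1,n]$ contains $s_k^2n+\OO(1)$ triples which satisfy (\ref{shape}). So, as $n\to\infty$,
$$
\E(N^{\theta'}_{n,k}-N^\theta_{n,k})\sim(\theta'-\theta)\,\eta_k\sqrt n,\qquad\eta_k=s_k^2\pi_k^3P_k'(0)\ge2^{-17}\sqrt{t_k/s_k}.
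$$
The difference $N^{\theta'}_{n,k}-N^\theta_{n,k}$ is a sum of $4m_k$-dependent indicators, one for each possible right end. Its variance is thus at most $8m_k+1$ times its mean, which is $\OO(\sqrt n)$. Hence the difference divided by $\sqrt n$ converges in probability to $(\theta'-\theta)\eta_k$. All levels contribute nonnegative amounts, so (\ref{divergence}) implies
\begin{equation}\label{escape}
(N_n^{\theta'}-N_n^\theta)/\sqrt n\to\infty\qquad\mbox{in probability.}
\end{equation}

\noindent{\bf (C)} {\it Conclusion.} The $\chi^2$ divergence of the law of $\xi^\theta$ from that of $\xi^0$ is $(1+\theta^2/n)^n-1\le2\theta^2$. Their total variation distance is therefore at most $\theta$.

Let $K>0$ and a sequence $b_n$ be given, and put $p_n=\mu(|N_n-b_n|\le K\sqrt n)$. Fix an integer $M$, and consider the $M$ events $\{|N_n^\theta-b_n|\le K\sqrt n\}$ with $\theta=i/M^2$, $1\le i\le M$. Each has probability at least $p_n-1/M$. By (\ref{escape}) the probabilities of their pairwise intersections tend to zero. Thus $M(p_n-1/M)\le1+o(1)$, that is, $\limsup_np_n\le2/M$. Since $M$ and $b_n$ are arbitrary, this proves (\ref{spread}).\qed

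\section{Proof of Theorem~\ref{universal} (arbitrary limit laws)}

Let $Z$ be a standard normal variable. Every law on $\mathbb R$ is the law of a measurable function of $Z$, and the space of laws is separable. So there are bounded Lipschitz functions $\Psi_k$ such that every law is a subsequential limit of the laws of $\Psi_k(Z)$. Put $A_k=1+\sup|\Psi_k|$ and $\varphi_k=\frac12(1-\Psi_k/A_k)$, which takes values in $(0,1)$. Choose $\delta_k\in(0,1)$ with $\operatorname{Lip}(\varphi_k)\sqrt{2\delta_k}\le1/(kA_k)$.

The parameters $s_k$ and $t_k$ will be chosen inductively in step (B). We select a frame $(l,p,r)$ of level $k$ if
$$
\frac{2m_k-(r-p)}{s_k}<\varphi_k(Z_{k,r}),\qquad\mbox{where }Z_{k,r}=\frac1{\sqrt{m_k}}\sum_{r-m_k<j\le r}\xi_j.
$$
Put $L_k=\lfloor\delta_km_k\rfloor$, $n_k=4m_k+L_k$ and $B_k=s_k^2\pi_k^3L_k$. By (\ref{density}), $B_k\ge2^{-16}\delta_kt_k$ once $t_k$ is large.

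\medskip
\noindent{\bf (A)} {\it The number of checks in $[1,n_k]$.} No frame of a level above $k$ fits into this interval. The number of checks of levels below $k$ is a sum of $n_k$ indicators whose range of dependence is at most $4m_{k-1}$. Let $b_k'$ be its mean. Its variance is at most $(8m_{k-1}+1)n_k$. (For $k=1$ this term is absent.)

By (\ref{shape}), at most two frames of level $k$ in $[1,n_k]$ have $r\le4m_k$. On the other hand, every frame of level $k$ with $4m_k<r\le n_k$ lies in $[1,n_k]$. Let $Y$ be the number of checks among the latter. Then
$$
\E(Y|\xi)=s_k\pi_k^3\sum_{4m_k<r\le n_k}\lceil s_k\varphi_k(Z_{k,r})\rceil.
$$
For these $r$ we have $\|Z_{k,r}-Z_{k,n_k}\|_2\le\sqrt{2\delta_k}$. Hence
$$
\left\|\E(Y|\xi)-B_k\varphi_k(Z_{k,n_k})\right\|_2\le B_k\left(\frac1{kA_k}+\frac1{s_k}\right).
$$
Cut $(4m_k,n_k]$ into at most $t_k$ intervals of length $s_k$, the last possibly shorter. Each contains the right end of at most one check of level $k$. Given $\xi$, whether the interval starting at $a$ contains one depends only on $z$ within distance $5s_k$ of the points $a$, $a-2m_k$ and $a-4m_k$. So each of these indicators is conditionally independent of all but a bounded number of the others, and $\var(Y|\xi)=\OO(t_k)$. Altogether
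\begin{equation}\label{approximation}
\left\|\frac{N_{n_k}-b_k'}{B_k}-\varphi_k(Z_{k,n_k})\right\|_2\le\frac1{kA_k}+\frac1{s_k}+K_k\sqrt{\frac{s_k}{t_k}},
\end{equation}
where $K_k$ depends only on $\delta_k$ and on the levels below $k$.

\medskip
\noindent{\bf (B)} {\it The parameters.} Suppose the levels below $k$ have been chosen. Given $t_k$, let $s_k$ be the least power of two which is at least $\max(2^{10},4s_{k-1},kA_k,200\lambda_{18t_k})$, where $s_0=0$. Since $\liminf_n\lambda_n/n=0$, we can let $t_k$ tend to infinity along a sequence on which $s_k/t_k\to0$. Put
$$
c_k=\frac{B_k\log2}{2A_k},\qquad b_k=\left(9n_k-b_k'-\tfrac12B_k\right)\log2.
$$
Then $c_k\ge2^{-18}\delta_kt_k/A_k$ and $n_k\le5s_kt_k$. We take $t_k\ge\max(4,2t_{k-1})$ so far along the sequence that three conditions hold. First, the last term of (\ref{approximation}) is at most $1/(kA_k)$. Second, $c_k\ge k\sqrt{n_k}$. Third, the laws of $\Psi_k(Z_{k,n_k})$ and $\Psi_k(Z)$ are within L\'evy distance $1/k$.

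Now (\ref{parameters}) and (\ref{rate}) hold, so $\rho(n)\le a_n$ for $n\ge10$. By (\ref{formula}) and (\ref{approximation}),
$$
\left\|\frac{I_{n_k}-b_k}{c_k}-\Psi_k(Z_{k,n_k})\right\|_2\le\frac6k.
$$
This proves part (I).

In part (II) we have $\lambda_n=Cn^{\gamma-1}$. Thus $n_k=\OO(t_k^\gamma)$ as $t_k\to\infty$ with $k$ fixed, and $c_k/n_k^{1/\gamma}$ stays bounded away from zero. It exceeds $\varepsilon_{n_k}$ if $t_k$ is taken large enough.\qed

\section{Proof of Theorem~\ref{beta} ($\beta$-mixing measures)}

Since $Q\ge1$, condition (\ref{dmr}) implies $\beta(n)\to0$, so $\mu$ is ergodic. It also implies $I_1\in L^2$, and hence $f_1\le I_1+J_1^-$ lies in $L^2$. By Lemmas~\ref{beta.estimate} and~\ref{J}, $J_n=o(\sqrt n)$ in $L^2$ and almost surely. Put $\phi=G_1-h\in L^2$ and $S_n=\sum_{j=0}^{n-1}\phi\circ T^j$. Then
$$
\tilde I_n-nh-S_n=\sum_{j=1}^n\big(f_j-\E(f_j|\F_{j-1})\big)
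$$
is a martingale for the filtration $(\F_n)$ with stationary square integrable increments. By Lemma~\ref{reduction} it suffices to approximate $S_n$ by another such martingale, with an error which is $o(\sqrt n)$ almost surely and in $L^2$.

\medskip
\noindent{\bf (A)} {\it An integrable coboundary.} Let $Pu=\E(u\circ T|\F_0)$ for $u\in L^1(\F_0)$. The functions $g_n=G_n-nh=\sum_{j<n}P^j\phi$ are dominated by $\Gamma$, and $\E((1+|\phi|)\Gamma)<\infty$ by Lemma~\ref{beta.estimate}. The averages $\bar g_n=\frac1n\sum_{k=1}^ng_k$ are uniformly integrable. So they have a weak limit point $g\in L^1(\F_0)$, with $|g|\le\Gamma$ and $\E g=0$. From $\bar g_n-P\bar g_n=\phi-\frac1nPg_n$ we get $g-Pg=\phi$. Then $g_n=g-P^ng$, and the ergodic theorem shows that $\bar g_n\to g$ in $L^1$. By dominated convergence,
$$
\frac1n\E S_n^2=2\E(\phi\bar g_n)-\E\phi^2\longrightarrow v:=\E(2\phi g-\phi^2).
$$
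The function $D=g\circ T-Pg$ satisfies $\E(D|\F_0)=0$, and
$$
S_n=M_n+g-g\circ T^n,\qquad M_n=\sum_{j<n}D\circ T^j.
$$

\noindent{\bf (B)} {\it The increments are square integrable.} Let $\psi_K(x)=x^2$ for $|x|\le K$ and $\psi_K(x)=2K|x|-K^2$ otherwise. Since $\psi_K'$ is bounded and $\mu$ is invariant,
$$
\E\big(\psi_K(Pg+D)-\psi_K(Pg)-D\psi_K'(Pg)\big)=\E\big(\psi_K(g)-\psi_K(g-\phi)\big).
$$
As $K\to\infty$ the integrand on the left increases to $D^2$. The one on the right is dominated by $2|\phi|(|g|+|\phi|)$. Hence $\E D^2=v<\infty$.

\medskip
\noindent{\bf (C)} {\it The coboundary is negligible.} Let $a>0$. By Jensen's inequality,
$$
P\big((|g|-a)^+\big)\ge(|g-\phi|-a)^+\ge(|g|-a)^+-|\phi|\one_{|g|>a}.
$$
So $(|g|-a)^+\circ T^n+\sum_{j<n}(|\phi|\one_{|g|>a})\circ T^j$ is a nonnegative submartingale. Doob's inequality gives
$$
\mu\Big(\max_{j\le n}|g\circ T^j|>2a\Big)\le\frac{\E|g|}a+\frac na\,\E(|\phi|\one_{|g|>a}).
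$$
Take $n=4^k$ and $a=\varepsilon2^k$. The sum of the right hand sides over $k\ge0$ is at most $2\varepsilon^{-1}\E|g|+2\varepsilon^{-2}\E|\phi g|<\infty$. By the Borel-Cantelli lemma, $S_n-M_n=o(\sqrt n)$ almost surely.

Consequently $S_n/\sqrt n$ and $M_n/\sqrt n$ both converge in distribution to $N(0,v)$. Their second moments converge to $v$, so their squares are uniformly integrable. Hence $S_n-M_n=o(\sqrt n)$ in $L^2$ as well.\qed

\section{Appendix (Recurrence times)}

Here we prove Corollary~\ref{recurrence}. For every ergodic measure with $H_1<\infty$, almost surely for all large $n$,
\begin{equation}\label{sandwich}
I_n-J_n-4\log n\le\log R_n\le I_n+2\log n.
\end{equation}
Bounds of this form are due to Kontoyiannis~\cite{Kon}, and we recall the argument. By Kac's theorem and Markov's inequality, $\mu(R_n\mu(X_1^n)>n^2)\le n^{-2}$. This gives the upper bound, and in particular $R_n\le e^{n^2}$ eventually. Given $\F_0$, the value of $R_n$ determines the word $X_1^n$. Therefore
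$$
\mu\left(R_n\le e^{n^2},\ R_n\,\mu(X_1^n|\F_0)\le n^{-4}\right)\le\sum_{k\le e^{n^2}}\frac1{kn^4}\le\frac2{n^2},
$$
and the Borel-Cantelli lemma gives the lower bound.

Under the assumptions of Theorem~\ref{main}(I) or Theorem~\ref{beta} we have shown that $J_n=o(\sqrt n)$ almost surely. This proves the first part of the corollary.

For the measure of Theorem~\ref{main}(II), apply (\ref{formula}) to the intervals $[-M,n]$ and $[-M,0]$ and let $M\to\infty$. We find that $J_n/\log2$ is the number of checks with $l\le0<r\le n$. Since $t_k\le s_k$ for this measure, (\ref{density}) gives
$$
\E|J_n|\le\sum_k\frac{\min(n,4m_k)}{s_k}\le\sum_k\min\left(\frac n{t_k},4t_k\right)=\OO(\sqrt n).
$$
By (\ref{sandwich}) the sequence $(\log R_n-I_n)/\sqrt n$ is bounded in probability. Hence (\ref{spread}) carries over to $\log R_n$.\qed

\end{document}
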